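\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A pathological de Branges--Rovnyak space]
{A short construction of a pathological de~Branges--Rovnyak space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ransford recently found a de Branges--Rovnyak space in which the
polynomials are dense and the monomials are bounded, but in which some
function cannot be approximated by linear combinations of its own Taylor
partial sums. We give a short proof of his theorem. The space is built
from a Riesz-type product, the function is a series of Cauchy kernels at
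the zeros of that product, and the estimates use little more than
Parseval's identity.
\end{abstract}

\keywords{De Branges--Rovnyak spaces, Taylor series, summability methods,
Riesz products}

\subjclass[2020]{primary 30H45; secondary 40J05, 42A55}

\maketitle

\section{Introduction}\label{S:intro}

Given a function $f(z)=\sum_{k\ge0}\hat f(k)z^k$ holomorphic on the unit
disk $\DD$, let $s_n(f):=\sum_{k=0}^n\hat f(k)z^k$. Suppose that $f$
belongs to a Banach space of holomorphic functions in which the
polynomials are dense. Can $f$ be recovered, in norm, from the sequence
$(s_n(f))$?

In the Hardy space $H^2$ the partial sums themselves converge to $f$. In
the disk algebra they may diverge, but their Ces\`aro means converge. In
the de Branges--Rovnyak spaces $\cH(b)$, whose definition is recalled in
\S\ref{S:deBR}, the Ces\`aro method and several stronger methods can fail
\cite{EFKMR16,MPR22b,MR18}. Ransford has shown that there is a space
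$\cH(b)$ in which every summability method fails, as a consequence of the
following result.

\begin{theorem}[\protect{\cite[Theorem~1.1]{Ra26b}}]\label{T:main}
One can choose $b$ in the unit ball of $H^\infty$ and $f\in\cH(b)$ so that:
\begin{itemize}
\item the polynomials belong to $\cH(b)$ and are dense in it;
\item $f$ is not in the closed linear span, in $\cH(b)$, of the partial
sums $s_n(f)$, $n\ge0$;
\item $\sup_{n\ge0}\|z^n\|_{\cH(b)}<\infty$;
\item the Taylor coefficients of $b$ are real.
\end{itemize}
\end{theorem}

This settled a question from \cite{MR18}. Hilbert function spaces with the
first two properties had been constructed earlier by abstract means (see
\cite{MPR22a}), but not within the class of de Branges--Rovnyak spaces.

The proof in \cite{Ra26b} is, to our knowledge, the only one so far. It
uses the coefficient formula of \cite{Ra26a} to pass to a system of
equations for three sequences, and solves the system by showing that a
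certain unbounded symmetric operator is not essentially self-adjoint. That
operator is assembled from singular vectors of finite Toeplitz matrices by
a combinatorial encoding, and is then split into a tractable part and two
bounded error terms.

The purpose of this note is to give a direct proof. We write down two
infinite products
\[
\phi(z)=\prod_{n\ge1}\bigl(1-\chi_n(z^{L_n})\bigr),
\qquad
h(z)=\prod_{n\ge1}\bigl(1+\chi_n(z^{L_n})\bigr),
\]
where the $\chi_n$ are explicit polynomials and the integers $L_n$ grow
rapidly. The first product determines $b$. The second determines a linear
functional that separates $f$ from its partial sums. The function $f$
comes from a one-line recursion whose error decays geometrically. From the
theory of $\cH(b)$ we need only the two basic facts collected in
Theorem~\ref{T:Sarason}, and no result of \cite{Ra26a,Ra26b} is used.

Several ingredients are borrowed. From \cite[\S\S2,\,4]{Ra26b} we keep the
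plan of prescribing a function $\phi\in H^2$ rather than $b$, and of looking
for a functional that annihilates the monomials occurring in $f$. The idea
of taking $f$ to be a series of Cauchy kernels at zeros of $b$ is due to
El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite[\S3]{EFKMR16}.
Separating frequencies by rapidly growing integers is the classical
mechanism of Riesz products \cite[Chapter~V, \S7]{Zy59}, and it also
underlies the encoding in \cite[\S6.5]{Ra26b}. Successive correction of
errors is a standard device, used for a different problem about $\cH(b)$
in \cite[\S3]{Ra26c}. What appears to be new is the pair of products above
and the way in which the identity $(1-\chi_n)(1+\chi_n)=1-\chi_n^2$ makes
the corrections converge.

After recalling the background in \S\ref{S:deBR}, we reduce
Theorem~\ref{T:main} in \S\ref{S:reduction} to a problem about three
functions in $H^2$. These functions are constructed in
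\S\ref{S:construction}, and the proof is completed in \S\ref{S:proof}.


\section{De Branges--Rovnyak spaces}\label{S:deBR}

Norms and inner products without a subscript are those of $H^2$. For
$\psi\in H^\infty$, the Toeplitz operator $T_{\overline\psi}$ is the adjoint
of multiplication by $\psi$ on $H^2$. The Cauchy kernels
$\kappa_w(z):=1/(1-\overline wz)$, $w\in\DD$, satisfy
$T_{\overline\psi}\kappa_w=\overline{\psi(w)}\kappa_w$.

For $b$ in the unit ball of $H^\infty$, the \emph{de Branges--Rovnyak space}
$\cH(b)$ is the Hilbert space of functions on $\DD$ with reproducing kernel
$(1-\overline{b(w)}b(z))/(1-\overline wz)$. It is contained in $H^2$. We
call $(b,a)$ a \emph{Pythagorean pair} if $a,b\in H^\infty$, the function
$a$ is outer with $a(0)>0$, and $|a|^2+|b|^2=1$ a.e.\ on the unit circle
$\TT$.

\begin{theorem}[\protect{\cite[\S\S IV-1--IV-3]{Sa94}}]\label{T:Sarason}
Let $(b,a)$ be a Pythagorean pair.
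\begin{enumerate}[\normalfont(i)]
\item A function $g\in H^2$ belongs to $\cH(b)$ if and only if
$T_{\overline b}g=T_{\overline a}g^+$ for some $g^+\in H^2$. The function
$g^+$ is then unique, and
\[
\|g\|_{\cH(b)}^2=\|g\|^2+\|g^+\|^2.
\]
\item The polynomials form a dense subspace of $\cH(b)$.
\end{enumerate}
\end{theorem}


\section{Reduction to a problem in $H^2$}\label{S:reduction}

The following problem makes no reference to $\cH(b)$.

\begin{problem}\label{Pb:main}
Find $\phi,h,f\in H^2$, with real Taylor coefficients, such that:
\begin{enumerate}[\normalfont(A)]
\item $\phi(0)=h(0)=f(0)=1$;
\item $\hat f(k)\,\hat{\phi h}(k)=0$ for all $k\ge1$;
\item $f$ is in the closed linear span, in $H^2$, of
$\{\kappa_w: w\in\DD,\ \phi(w)=0\}$.
\end{enumerate}
\end{problem}

\begin{theorem}\label{T:reduction}
If $\phi,h,f$ solve Problem~\ref{Pb:main}, then there exists $b$ such that
$b$ and $f$ have all the properties listed in Theorem~\ref{T:main}.
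\end{theorem}

\begin{proof}
Since $\log(1+|\phi|^2)\in L^1(\TT)$, there is a unique outer function $a$
with $a(0)>0$ and $|a|^2=1/(1+|\phi|^2)$ a.e.\ on $\TT$. Put $b:=a\phi$.
Then $(b,a)$ is a Pythagorean pair, so the polynomials are dense in
$\cH(b)$. As $|\phi(\overline z)|=|\phi(z)|$, the uniqueness of $a$ gives
$a(z)=\overline{a(\overline z)}$. Thus $a$ and $b$ have real coefficients.

For $n\ge0$, let $p_n(z):=\sum_{j=0}^n\hat\phi(n-j)z^j$, so that
\begin{equation}\label{E:pn}
\langle g,p_n\rangle=\hat{\phi g}(n)\qquad(g\in H^2).
\end{equation}
Replacing $g$ by $ag$, we get
$\langle ag,p_n\rangle=\langle bg,z^n\rangle$ for all $g\in H^2$, that is,
$T_{\overline a}p_n=T_{\overline b}z^n$. Hence $(z^n)^+=p_n$, and
\[
\|z^n\|_{\cH(b)}^2=1+\|p_n\|^2\le1+\|\phi\|^2\qquad(n\ge0).
\]

Every zero of $\phi$ is a zero of $b$, so (C) implies that
$T_{\overline b}f=0$. Therefore $f\in\cH(b)$ and $f^+=0$. By
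Theorem~\ref{T:Sarason}\,(i), the formula
\[
\Lambda(g):=g(0)-\langle g^+,h\rangle
\]
defines a continuous linear functional on $\cH(b)$, and $\Lambda(f)=1$. On
the other hand, by \eqref{E:pn} and the fact that all coefficients are real,
\[
\Lambda(1)=1-\phi(0)h(0)
\quad\text{and}\quad
\Lambda(z^k)=-\hat{\phi h}(k)\quad(k\ge1).
\]
By (A) and (B), it follows that $\Lambda(s_n(f))=0$ for all $n\ge0$. So $f$
is not in the closed linear span of the $s_n(f)$.
\end{proof}


\section{Construction of $\phi,h,f$}\label{S:construction}

We write $\supp\hat g:=\{k\ge0:\hat g(k)\ne0\}$. We shall make repeated use
of one observation. If $p$ is a polynomial of degree less than $L$ and
$g\in H^2$, then, for $0\le j<L$ and $k\ge0$, the coefficient of $z^{j+kL}$
in $p(z)g(z^L)$ is $\hat p(j)\hat g(k)$. In particular,
\begin{equation}\label{E:tensor}
\|p(z)g(z^L)\|=\|p\|\,\|g\|.
\end{equation}

\subsection{The polynomials $\chi_n$}

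We need polynomials $\chi_n$, small in $H^2$, that take the value $1$ at
points $\lambda_n\in(0,1)$. This forces the coefficients of
$\kappa_{\lambda_n}$ to have large $\ell^2$-norm on the frequencies of
$\chi_n$. The key point is that they can nevertheless have small
$\ell^2$-norm on the frequencies of $\chi_n^2$, which lie twice as far out.

For $n\ge1$, set
\[
N_n:=n^8,\qquad
\lambda_n:=(2n)^{-1/N_n},\qquad
\chi_n(z):=\frac1{N_n}\sum_{k=2N_n}^{3N_n-1}\Bigl(\frac z{\lambda_n}\Bigr)^k.
\]
Then $\chi_n(0)=0$ and $\chi_n(\lambda_n)=1$. Let
$I_n:=\supp\hat{\chi_n^2}$, a subset of $[4N_n,6N_n)$.

\begin{lemma}\label{L:chi}
For each $n\ge1$,
\[
\|\chi_n\|^2\le\frac{64}{n^2},\qquad
\sum_{k\in I_n}\lambda_n^{2k}\le\frac1{16},\qquad
\|\kappa_{\lambda_n}\|\le2n^4.
\]
\end{lemma}

\begin{proof}
Write $N=N_n$ and $\lambda=\lambda_n$, so that $\lambda^N=1/(2n)$. Then
\begin{gather*}
\|\chi_n\|^2\le\frac{\lambda^{-6N}}{N}=\frac{(2n)^6}{n^8},
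\qquad
\sum_{k\in I_n}\lambda^{2k}\le2N\lambda^{8N}=\frac{2n^8}{(2n)^8},\\
\|\kappa_\lambda\|^2=\frac{1+\lambda^2+\dots+\lambda^{2(N-1)}}{1-\lambda^{2N}}
\le\frac43\,n^8.\qedhere
\end{gather*}
\end{proof}

\subsection{The functions $\phi_n,h_n,f_n$}

We define polynomials $\phi_n,h_n$ and functions $f_n\in H^2$ recursively,
starting from $\phi_0:=1$, $h_0:=1$ and $f_0:=0$. At each stage we write
\[
J_n:=\supp\hat{\phi_nh_n}
\quad\text{and}\quad
e_n:=P_n(1-f_n),
\]
where $P_n$ is the orthogonal projection of $H^2$ onto the span of
$\{z^j:j\in J_n\}$. Thus $J_0=\{0\}$ and $e_0=1$. The polynomial $e_n$
measures how far $\phi_n,h_n,f_n$ are from satisfying (A) and (B).

Let $n\ge1$, and suppose that $\phi_{n-1},h_{n-1},f_{n-1}$ are known. Choose
an integer $L_n$ so large that
\begin{equation}\label{E:Ln}
L_n>\deg(\phi_{n-1}h_{n-1})
\quad\text{and}\quad
\Bigl(\sum_{k\ge L_n}|\hat f_{n-1}(k)|^2\Bigr)^{1/2}\le2^{-n-1}.
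\end{equation}
In particular, $\phi_{n-1}$, $h_{n-1}$ and $e_{n-1}$ have degree less than
$L_n$. Now set
\begin{align*}
\phi_n(z)&:=\phi_{n-1}(z)\bigl(1-\chi_n(z^{L_n})\bigr),\\
h_n(z)&:=h_{n-1}(z)\bigl(1+\chi_n(z^{L_n})\bigr),\\
f_n(z)&:=f_{n-1}(z)+\frac{e_{n-1}(z)}{1-\lambda_nz^{L_n}}.
\end{align*}
All these functions have real coefficients. Since
$\phi_nh_n=\phi_{n-1}h_{n-1}\bigl(1-\chi_n(z^{L_n})^2\bigr)$, the observation
preceding \eqref{E:tensor} shows that
\begin{equation}\label{E:Jn}
J_n=J_{n-1}\cup\{j+kL_n: j\in J_{n-1},\ k\in I_n\},
\qquad J_{n-1}\subset[0,L_n).
\end{equation}

\begin{lemma}\label{L:error}
$\|e_n\|\le2^{-n}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
This holds for $n=0$. Let $n\ge1$, and assume that
$\|e_{n-1}\|\le2^{1-n}$. We have $1-f_n=u-v$, where
\[
u:=1-f_{n-1}-e_{n-1}
\quad\text{and}\quad
v:=e_{n-1}(z)\sum_{k\ge1}\lambda_n^kz^{kL_n}.
\]
The coefficients of $u$ vanish on $J_{n-1}$, by the definition of $e_{n-1}$.
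The rest of $J_n$ lies in $[L_n,\infty)$, where they coincide with those of
$-f_{n-1}$. So \eqref{E:Ln} gives $\|P_nu\|\le2^{-n-1}$. Next, as
$\supp\hat e_{n-1}\subset J_{n-1}$, it follows from \eqref{E:Jn} that
\[
P_nv=e_{n-1}(z)\sum_{k\in I_n}\lambda_n^kz^{kL_n}.
\]
By \eqref{E:tensor} and Lemma~\ref{L:chi},
$\|P_nv\|\le\|e_{n-1}\|/4\le2^{-n-1}$. Hence
$\|e_n\|\le\|P_nu\|+\|P_nv\|\le2^{-n}$.
\end{proof}

\subsection{The functions $\phi,h,f$}

\begin{lemma}\label{L:limits}
The sequences $(\phi_n)$, $(h_n)$ and $(f_n)$ converge in $H^2$.
\end{lemma}

\begin{proof}
Since $\phi_n-\phi_{n-1}$ is divisible by $z^{L_n}$ and
$\deg\phi_{n-1}<L_n$, the $\phi_n$ are partial sums of a single power
series. By \eqref{E:tensor} and Lemma~\ref{L:chi},
\[
\|\phi_n\|^2=\prod_{j=1}^n\bigl(1+\|\chi_j\|^2\bigr)
\le\prod_{j\ge1}\Bigl(1+\frac{64}{j^2}\Bigr)<\infty.
\]
So this series belongs to $H^2$, and $(\phi_n)$ converges to it. The same
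argument applies to $(h_n)$. Finally, by \eqref{E:tensor} and
Lemmas~\ref{L:chi} and~\ref{L:error},
\[
\|f_n-f_{n-1}\|=\|e_{n-1}\|\,\|\kappa_{\lambda_n}\|\le2^{2-n}n^4,
\]
and these bounds are summable.
\end{proof}

We define $\phi$, $h$ and $f$ to be the respective limits.


\section{Solution to Problem~\ref{Pb:main} and proof of
Theorem~\ref{T:main}}\label{S:proof}

\begin{theorem}\label{T:solution}
The functions $\phi,h,f$ constructed in \S\ref{S:construction} solve
Problem~\ref{Pb:main}.
\end{theorem}

\begin{proof}
They belong to $H^2$ and have real coefficients, and $\phi(0)=h(0)=1$.

The sets $J_n$ increase, so $P_m(1-f_n)=P_me_n$ whenever $n\ge m$. Letting
$n\to\infty$ and using Lemma~\ref{L:error}, we obtain $P_m(1-f)=0$ for
every $m$. In other words, $f(0)=1$, and $\hat f(k)=0$ for all non-zero $k$
in $J:=\bigcup_mJ_m$. Also $\phi_nh_n\to\phi h$ locally uniformly on $\DD$,
so $\hat{\phi h}(k)=0$ for all $k\notin J$. This proves (A) and (B).

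Let $W_n\subset\DD$ be the set of the $L_n$ distinct solutions of
$w^{L_n}=\lambda_n$. As $\chi_n(\lambda_n)=1$, the polynomial $\phi_m$
vanishes on $W_n$ for every $m\ge n$, and hence so does $\phi$. Moreover,
\[
f_n(z)-f_{n-1}(z)=\frac{e_{n-1}(z)}{1-\lambda_nz^{L_n}}
=\frac{e_{n-1}(z)}{\prod_{w\in W_n}(1-\overline wz)},
\]
where $\deg e_{n-1}<L_n$. By partial fractions, $f_n-f_{n-1}$ is a linear
combination of the kernels $\kappa_w$ with $w\in W_n$. Since
$f=\sum_{n\ge1}(f_n-f_{n-1})$ in $H^2$, this proves (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:reduction} to the functions supplied by
Theorem~\ref{T:solution}.
\end{proof}


\begin{thebibliography}{9}

\bibitem{EFKMR16}
O.~El-Fallah, E.~Fricain, K.~Kellay, J.~Mashreghi, and T.~Ransford.
\newblock Constructive approximation in de Branges--Rovnyak spaces.
\newblock {\em Constr. Approx.}, 44(2):269--281, 2016.

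\bibitem{MPR22a}
J.~Mashreghi, P.-O. Paris\'e, and T.~Ransford.
\newblock Failure of approximation of odd functions by odd polynomials.
\newblock {\em Constr. Approx.}, 56(1):35--43, 2022.

\bibitem{MPR22b}
J.~Mashreghi, P.-O. Paris\'e, and T.~Ransford.
\newblock Power-series summability methods in de Branges--Rovnyak spaces.
\newblock {\em Integral Equations Operator Theory}, 94(2):Paper No.~20, 2022.

\bibitem{MR18}
J.~Mashreghi and T.~Ransford.
\newblock Outer functions and divergence in de Branges--Rovnyak spaces.
\newblock {\em Complex Anal. Oper. Theory}, 12(4):987--995, 2018.

\bibitem{Ra26a}
T.~Ransford.
\newblock On the coefficient formula for de Branges--Rovnyak norms.
\newblock Preprint arXiv:2605.30114, 2026.

\bibitem{Ra26b}
T.~Ransford.
\newblock A pathological de Branges--Rovnyak space.
\newblock Preprint arXiv:2606.09807, version of 10 September 2026.

\bibitem{Ra26c}
T.~Ransford.
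\newblock A counterexample concerning the coefficient formula for
de Branges--Rovnyak norms.
\newblock Preprint arXiv:2610.15019, 2026.

\bibitem{Sa94}
D.~Sarason.
\newblock {\em Sub-Hardy Hilbert spaces in the unit disk}, volume~10 of
{\em University of Arkansas Lecture Notes in the Mathematical Sciences}.
\newblock John Wiley \& Sons, New York, 1994.

\bibitem{Zy59}
A.~Zygmund.
\newblock {\em Trigonometric series. Vol.~I}.
\newblock Cambridge University Press, second edition, 1959.

\end{thebibliography}

\end{document}
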